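\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\wX}{\widetilde X}
\newcommand{\wY}{\widetilde Y}
\newcommand{\hX}{\widehat X}
\newcommand{\bX}{\overline X}
\newcommand{\bY}{\overline Y}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

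\title[The correction term and the canonical model]{The correction term for
rational surface singularities, the canonical model and the resolution graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper is about the unknown term in the dimension formulas for the
modules $T^1$ and $T^2$ of a rational surface singularity $X$. We express
it through the canonical model of $X$, and we find the exact range of
embedding dimensions in which it can be read off from the resolution graph.

Let $X$ have embedding dimension $e\ge4$, blow-up $\hX$ and minimal
resolution $\wX$, with reduced exceptional divisor $E$, fundamental cycle
$Z$ and canonical divisor $K$. After work of Behnke and Kn\"orrer
(\cite{BK}), Behnke and Christophersen (\cite{BC}) and de Jong and van
Straten (\cite{JS2}), Christophersen and Gustavsen (\cite{CG}) proved that
\begin{align*}
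\dim T^1_X&=(e-4)+\dim T^1_{\hX}+c(X)\\
\dim T^2_X&=(e-2)(e-4)+\dim T^2_{\hX}+c(X)
\end{align*}
where $c(X)$ is the dimension of a cohomology group on $\hX$. Stevens
(\cite{St}) showed that the higher $T^i$ need no such term. It vanishes if
$Z$ is reduced (\cite{JS2}) or $X$ is determinantal (\cite{dJ}), and it
equals $(Z-E)\cdot(K-Z)$ if $\hX$ is smooth (\cite[proof of Proposition
4.3]{CG}). The closest work to ours is that of Gustavsen (\cite{Gu}). When
$Z$ is reduced on all curves other than $(-2)$-curves, he bounds $c(X)$ by
the number of so-called $3$-configurations, with equality if $Z$ meets all
those curves negatively.

We put no condition on $Z$. The closed fibre of the canonical model of $X$
is a curve $F\subset\PP^{e-3}$ of degree $e-3$; let $\cI$ be its ideal
sheaf. We construct an explicit linear map $\kappa$ on $H^1(\cI^2(1))$ and
prove, for every $X$, that
\[
c(X)=h^1(\cI^2(1))-\rank\kappa\ \le\ h^1(\cI^2(1))\ \le\ (Z-E)\cdot(K-Z)
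\]
(Theorem~\ref{general}). The map $\kappa$ is zero if $\hX$ has at worst
double and triple points. Proposition~\ref{constant} gives a class where
both inequalities are equalities.

Our main result is that \emph{the resolution graph determines $c(X)$ for
all rational surface singularities of embedding dimension $e$ if and only
if $e\le6$}. The same holds for $\dim T^2_X$ and for
$\dim T^1_X-h^1(\Theta_{\wX})$. More precisely, let $n_k$ be the number of
infinitely near singular points of embedding dimension $k$, counting $X$
itself. For $e\le6$ we get (Theorem~\ref{six})
\begin{align*}
\dim T^1_X&=h^1(\Theta_{\wX})+n_5+2n_6+c(X)\\
\dim T^2_X&=3n_5+8n_6+c(X)
\end{align*}
with $c(X)\in\{0,1\}$. The value is $1$ exactly when $e=6$ and some
maximal connected configuration of $(-2)$-curves has a fundamental cycle
$R$ such that $2R\le Z$ and $R$ is orthogonal to the fundamental cycles of
all infinitely near quadruple points. The new case is $e=6$; the
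deformations of quadruple points were determined in \cite{JS1}. For every
$e\ge7$ we give a graph on which $c(X)$ jumps by $\lfloor(e-5)/2\rfloor$
when four points of an exceptional curve become harmonic
(Theorem~\ref{seven}). Thus the term $\rank\kappa$, which we do not
evaluate in general, cannot be traded for a formula for $c(X)$ in terms of
the graph.

The idea of dualizing and working with $\Omega\otimes\omega$ is taken from
\cite{BK}. The surface called $X^\circ$ below is also used in \cite{Gu}.
The groups $H^1(\cI^2(k))$ were studied, for smooth varieties, by Wahl
(\cite{Wa2}).

\section{Preliminaries}

\subsection{Rational singularities}
We work over $\C$ and pass freely between algebraic and analytic germs.
Let $\m$ be the maximal ideal of $X$. We have $-Z^2=e-1$, $K\cdot Z=e-3$
and $\chi(Z)=1$, and $\chi(D)=-D\cdot(D+K)/2\ge1$ for every positive cycle
$D$ (\cite{Ar}).

A \emph{partial resolution} is a normal surface obtained from $\wX$ by
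contracting some components $E_i$ of $E$. If $Y$ is one of its singular
points, then $\wY$ is the germ of $\wX$ along the curves over $Y$, and
$Z_Y$ denotes the fundamental cycle of $Y$. A cycle on $\wX$ restricts to
a divisor on $\wY$, possibly with non-compact components. We use the
following standard facts (\cite{Ar}, \cite{Li1}, \cite{Li2}).
\begin{itemize}
\item[(R1)] On a partial resolution $H^1$ is right exact on coherent
sheaves, $\omega$ is the direct image of $\omega_{\wX}$, and
$H^1(\cO)=H^1(\omega)=0$. In particular, vanishing of $H^1$ is preserved
by quotients and by tensoring with globally generated sheaves.
\item[(R2)] A line bundle on $\wX$ of non-negative degree on all $E_i$ is
globally generated, and it is trivial if all degrees are zero. For two
such bundles, multiplication of global sections is surjective.
\item[(R3)] Let $\mathcal G$ be coherent on a partial resolution and
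locally free off the exceptional set $E'$. Then $H^1_{E'}(\mathcal G)$ is
dual to $\operatorname{Ext}^1(\mathcal G,\omega)$, which is
$H^1(\mathcal Hom(\mathcal G,\omega))$ if $\mathcal G$ is reflexive.
\end{itemize}

Three partial resolutions will occur. The blow-up $\hX$ is obtained by
contracting the curves with $Z\cdot E_i=0$ (\cite{Tj}); we write
$\m\cO_{\hX}=\cO(-C)$. Hence the infinitely near singular points and their
fundamental cycles are determined by the graph. The \emph{canonical model}
$\bX$ is obtained by contracting the $(-2)$-curves. Finally $X^\circ$ is
obtained by contracting the $(-2)$-curves with $Z\cdot E_i=0$. By (R2) it
is the blow-up of $\m\cO_{\bX}$. Over a singular point $Y$ of $\hX$ it is
the canonical model $\bY$.

\begin{theorem}[Christophersen--Gustavsen]\label{CGthm}
For $e\ge4$ the first two formulas of the introduction hold with
$c(X)=h^1(\hX,\cN(C))$, where $\cN$ is the normal sheaf of $\hX$ in the
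blow-up $\widehat{\mathbb A}$ of $(\C^e,0)$.
\end{theorem}

This is \cite[Theorems 3.8 and 3.13, Proposition 4.1]{CG}.

\subsection{The canonical model}
Let $e\ge4$. By (R2) the line bundle $\omega_{\bX}$ embeds $\bX$ in
$X\times\PP^{e-3}$. Let $F=F_X\subset\PP^{e-3}$ be the fibre defined by
$\m\cO_{\bX}$, and $\cI$ its ideal sheaf in $\PP^{e-3}$. By (R1),
$H^0(\cO_F)=\C$ and $H^1(\cO_F)=0$. So $F$ is a Cohen--Macaulay curve of
arithmetic genus $0$ and degree $e-3$, and $\m\cO_{\bX}$ is reflexive. We
have $H^0(\cO_F(1))=H^0(\omega_{\wX}|_Z)=\omega_X/\m\omega_X$. By (R1) and
(R2), $F$ is arithmetically Cohen--Macaulay. Thus $\cI$ is $2$-regular and
is generated by quadrics.

We write $\eta\,df$ for $df\otimes\eta$. Put
$H=H^0(X\setminus\{0\},\Omega\otimes\omega)$ and let $N_X\subset H$ be the
image of $\Omega_X\otimes\omega_X$. Since $\bX$ has only rational double
points, $\Omega_{\bX}$ is torsion free. Define
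\[
M_X=H^0(\bX,\Omega\otimes\omega)/N_X,\qquad
\cod(X)=\dim T^1_X-h^1(\Theta_{\wX}).
\]
Both vanish for a double point.

\begin{lemma}\label{codlemma}
$H^1(\bX,\Omega\otimes\omega)=0$ and $\dim M_X=\cod(X)$.
\end{lemma}
\begin{proof}
The sheaf $\Omega\otimes\omega$ is a quotient of
$\omega^{\oplus e}\oplus\Omega_{\PP^{e-3}}(1)|_{\bX}$, which has no $H^1$
by (R1) and the Euler sequence. So by (R3) the space
$T^1_{\bX}=\operatorname{Ext}^1(\Omega_{\bX},\cO)$ is dual to
$H/H^0(\bX,\Omega\otimes\omega)$. By local duality $T^1_X$ is dual to
$H^1_\m(\Omega_X\otimes\omega_X)=H/N_X$ (cf.\ \cite{BK}). Finally
$\dim T^1_{\bX}=h^1(\Theta_{\wX})$ by the Leray spectral sequence, because
$\Theta_{\wX}$ pushes forward to $\Theta_{\bX}$ and $\cod$ vanishes for
double points (\cite{BW}).
\end{proof}

The same spectral sequence for $\hX$ turns the $T^1$ formula into
\begin{equation}\label{codrec}
\cod(X)=(e-4)+\sum_{Y\in\operatorname{Sing}\hX}\cod(Y)+c(X).
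\end{equation}

\section{The general formula}

\subsection{Relations among differentials}
Let $e\ge4$ and $\m=(x_1,\dots,x_e)$. Define
\[
V=\Bigl\{\,\sum x_i\eta_i \bmod \m^2\omega_X\ :\ \eta_i\in\omega_X,\
\sum\eta_i\,dx_i=0\text{ in }N_X\Bigr\}.
\]
Let $X'$ be a partial resolution on which $\m\cO$ or $\omega$ is
invertible, and let $\cD$ be $\Omega_{X'}\otimes\omega_{X'}$ modulo
torsion. The stalk of $\cD$ at a singular point $Y$ is $N_Y$.
Differentiation gives an $\cO$-linear map
\[
\delta:\m\omega/\m^2\omega=(\m\cO/\m^2\cO)\otimes\omega\longrightarrow
\cD/\m\cD .
\]
By (R1) and (R2) the space of global sections of the source is
$\m\omega_X/\m^2\omega_X$ for every $X'$. Let $V(X')$ be the subspace
killed by $\delta$. Clearly $V\subset V(X')$. Since $\omega$ is compatible
with the pull-backs involved,
\[
V\subset V(\bX)\subset V(X^\circ)\subset V(\wX).
\]
If $x$ generates $\m\cO$ at a point and $\phi=x\psi$, then at that point
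\begin{equation}\label{local}
\delta(\phi)=0\iff\psi\,d\log x\in\cD .
\end{equation}

\begin{proposition}\label{dual}
If $e\ge4$, then
\begin{itemize}
\item[(i)] $H^0(\hX,\cD(-C))\subset N_X$;
\item[(ii)] $V=V(\hX)$ and $\dim V=c(X)$.
\end{itemize}
\end{proposition}
\begin{proof}
In the chart $x_i=x_1t_i$ of $\widehat{\mathbb A}$, the $dx_i$ span the
same module as $dx_1$ and the $x_1dt_i$. This gives the top row of a
commutative diagram on $\hX$ with exact rows,
\[
\begin{CD}
0@>>>\Omega_{\widehat{\mathbb A}}\otimes\omega(-C)@>>>\omega^{\oplus e}
@>>>\m\omega/\m^2\omega@>>>0\\
@. @VVV @VVV @VV\delta V\\
0@>>>\cD(-C)@>>>\cD@>>>\cD/\m\cD@>>>0 ,
\end{CD}
\]
where $(\eta_i)$ maps to $\sum x_i\eta_i$ and to $\sum\eta_i\,dx_i$. The
left vertical map is onto. Write $\cK(-C)$, $\mathcal R$ and $\mathcal V$
for the three kernels, so that
\[
0\to\cK(-C)\to\mathcal R\to\mathcal V\to0
\]
is exact. We have $H^0(\mathcal V)=V(\hX)$, and the image of
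$H^0(\mathcal R)$ is $V$. The sheaf $\cK$ is reflexive and equals
$\mathcal Hom(\cN,\omega)$ on the smooth locus, hence everywhere.

As $\cD$ is torsion free and $H^1_C(\omega)=0$, we get
$H^0_C(\mathcal R)=H^1_C(\mathcal R)=0$. Therefore
$V(\hX)\simeq H^1_C(\cK(-C))$, which is dual to $H^1(\cN(C))$ and has
dimension $c(X)$.

The remaining assertions follow from $H^1(\cK(-C))=0$. Dually we must show
$H^1_C(\cN(C))=0$, and it is enough that $H^0(\cN(jC)|_C)=0$ for $j\ge2$.
We argue as in \cite{CG}. By \cite{Wa1}, $X$ has $m\ge3$ equations whose
initial forms $q_1,\dots,q_m$ are independent quadrics, and the syzygies
of the $q_i$ are generated by linear initial forms of relations among the
equations. By \cite[Proposition 3.1(ii)]{CG}, $\cN(2C)$ is the kernel of
the map $\cO^m\to\cO(-C)^{m'}$ given by the relations. Thus $\cN(jC)|_C$
embeds in $\cO_C((j-2)C)^m$, which has no sections for $j>2$. For $j=2$ a
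section is a constant vector $\lambda$ annihilated by all linear syzygies,
hence by all syzygies. The Koszul syzygies give
$\lambda_iq_k=\lambda_kq_i$, so $\lambda=0$.
\end{proof}

\subsection{Computation on the canonical model}
Choose a generator $x$ of $\m\cO$ at each singular point $Y$ of $\hX$. If
$\phi=x\psi\in V(\bX)$, then $\psi\,d\log x$ lies in
$H^0(\bY,\Omega\otimes\omega)$, by \eqref{local} applied on $X^\circ$.
Taking classes defines
\[
\kappa:V(\bX)\longrightarrow\bigoplus_{Y\in\operatorname{Sing}\hX}M_Y .
\]

\begin{theorem}\label{general}
If $X$ is a rational surface singularity with $e\ge4$, then
$V(\bX)\simeq H^1(\PP^{e-3},\cI^2(1))$ and
\[
c(X)=h^1(\cI^2(1))-\rank\kappa,\qquad h^1(\cI^2(1))\le(Z-E)\cdot(K-Z).
\]
In particular $c(X)=0$ if $e\le5$. If all points of $\hX$ have embedding
dimension at most $4$, then $c(X)=h^1(\cI^2(1))$.
\end{theorem}
\begin{proof}
By \eqref{local} and Proposition~\ref{dual},
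$\ker\kappa=V(\bX)\cap V(\hX)=V$.

Let $\LL$ denote the cotangent complex (\cite{Il}). Since $\bX$ is locally
a hypersurface with isolated singularities,
$\mathcal H^{-1}(\LL_{\bX}\otimes\cO_F)$ is locally a subsheaf of $\cO_F$
of finite length, hence zero. The Zariski--Jacobi sequences for
$F\subset\bX$ and $F\subset\PP^{e-3}$ now identify the sheaves
\begin{equation}\label{kernels}
\ker\delta\simeq\mathcal H^{-1}(\LL_F)(1)\simeq
\ker\bigl(\cI/\cI^2(1)\to\Omega_{\PP^{e-3}}(1)|_F\bigr).
\end{equation}
The Euler sequence gives $H^0(\Omega_{\PP^{e-3}}(1)|_F)=0$, and
$H^0(\cI(1))=H^1(\cI(1))=0$. Hence
$V(\bX)\simeq H^0(\cI/\cI^2(1))\simeq H^1(\cI^2(1))$.

On $\wX$, condition \eqref{local} says that $\psi$ vanishes on $E$. Thus
\begin{equation}\label{Vres}
V(\wX)=H^0\bigl(\cO_{Z-E}(K-Z-E)\bigr).
\end{equation}
This sheaf has no $H^1$, because $H^1(\cO(-E))=0$ and $\cO(K-Z)$ is
globally generated. From $\chi(Z)=\chi(E)=1$ we get
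$\chi(Z-E)=E\cdot(Z-E)$. So Riemann--Roch gives
$\dim V(\wX)=(Z-E)\cdot(K-Z)$.

If $e=4$ then $\cI=0$, and if $e=5$ then $\cI^2(1)=\cO_{\PP^2}(-3)$. In
both cases $c(X)=0$. By \eqref{codrec} and Lemma~\ref{codlemma}, $M_Y=0$
for double and triple points, which gives the last statement.
\end{proof}

\begin{proposition}\label{constant}
Suppose that $\hX$ has no double points and that, for each singular point
$Y$ of $\hX$, all curves over $Y$ have the same coefficient in $Z$. Then
$c(X)=(Z-E)\cdot(K-Z)$.
\end{proposition}
\begin{proof}
Let $j$ be the common coefficient for $Y$. Since $Z\cdot E_i=0$ over $Y$,
the cycle $Z_Y$ is reduced, and it is negative on each curve over $Y$ that
meets the remaining part $D$ of $E$. So $D$ avoids the singular points of
$\widehat Y$. Let $\phi=x\psi\in V(\wX)$. By (R2) we may write
$\psi=\sum y_i\eta_i$ with $y_i\in\m_Y$ and $\eta_i\in\omega_Y$. If $y$ is
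a local generator of $\m_Y\cO_{\widehat Y}$, then
\[
\psi\,d\log x-j\sum\eta_i\,dy_i
=\psi\,d\log(x/y^j)-jy\sum\eta_i\,d(y_i/y).
\]
The divisor of $x/y^j$ is supported on $D$, where $\psi/y$ vanishes. So
the right side lies in $y\cD$, and Proposition~\ref{dual}(i) gives
$\psi\,d\log x\in N_Y$. Thus $V=V(\wX)$.
\end{proof}

\section{Embedding dimension six}

In this section $e=6$ until Theorem~\ref{six}, so $F$ is a possibly
degenerate twisted cubic.

\subsection{The cubic}
\begin{lemma}\label{cubic}
We have $V(\bX)=0$ unless $F$ has a point $w$ of embedding dimension $3$.
Such a point is unique, $F$ is a cone with vertex $w$, and $V(\bX)$ is
then spanned by a non-zero section annihilated by $\m_w$.
\end{lemma}
\begin{proof}
The ideal $\cI$ is generated by the minors of a $2\times3$ matrix of
linear forms. Let $\Lambda$ be the linear space where all entries vanish.
At its points $F$ has embedding dimension $3$. Conversely, if $F$ has
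embedding dimension $3$ at $w$, the three quadrics are singular at $w$. So
$F$ is a cone, its syzygies involve only the linear forms vanishing at
$w$, and $w\in\Lambda$. Such points are singular on $\bX$, hence $\Lambda$
is empty or one point.

The symmetric square of the Hilbert--Burch resolution gives a complex
\[
0\to\cO(-6)\to\cO(-5)^6\to\cO(-4)^6\to\cI^2\to0
\]
whose first map consists, up to sign, of the six entries. It is exact off
$\Lambda$, where $F$ is a local complete intersection. At a point of
$\Lambda$ the free part is acyclic by the acyclicity lemma. Its cokernel
has positive depth and so equals $\cI^2$. Therefore $H^1(\cI^2(1))$ is the
kernel of $H^3(\cO(-5))\to H^3(\cO(-4))^6$. This is dual to the space of
linear forms modulo the entries, so its dimension is $0$ or $1$ as stated.

At $w$ the resolution is minimal, so $\cO/\cI^2$ has depth $0$. Its socle
lies in $\cI/\cI^2$, since $F$ is Cohen--Macaulay. By \eqref{kernels} this
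gives the required section.
\end{proof}

The curve $F$ has embedding dimension $3$ at $w$ exactly when $w$ is a
double point of $\bX$ and $\m\cO\subset\m_w^2$. If $R$ is the fundamental
cycle of $w$, this means $Z\ge2R$.

Let $Y$ be a singular point of $\hX$ which is not a double point. Since
$H^1(\wX,\cO(-Z_Y))=0$, (R1) shows that $\omega_X\to H^0(\omega|_{Z_Y})$
is onto. So $X^\circ\to\bX$ induces a closed embedding
$F_Y\hookrightarrow F$. The image is a plane conic if $e(Y)=5$, and is all
of $F$ if $e(Y)=6$.

Assume from now on that $w$ exists. The ideal $\m\cO_{\bX,w}$ is not
principal. It has two generators, being reflexive of rank one on a double
point. So the scheme fibre of $X^\circ\to\bX$ over $w$ is a curve
$L\simeq\PP^1$, with ideal $\cI_L=\m_w\cO$, on which $\m\cO$ has degree
$1$. Put $\omega(L)=\mathcal Hom(\cI_L,\omega)$. The subsheaf of
$\m\omega/\m^2\omega$ annihilated by $\cI_L$ is
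\[
\m^2\omega(L)/\m^2\omega\simeq\omega_L\otimes\cO_L(2)\simeq\cO_L .
\]
Hence the generator $\phi$ of $V(\bX)$ has on $X^\circ$ the local form
\begin{equation}\label{phi}
\phi=x^2g,\qquad g\text{ a generator of }\omega(L)/\omega .
\end{equation}

For $Y$ as above, every component of $F$ contains $w$. So $F_Y$ meets $L$
in exactly one point $p$, and $\cI_L$ generates the maximal ideal of $F_Y$
at $p$. Thus the tangent spaces of $L$ and $F_Y$ at $p$ intersect
trivially, and $F_Y$ has embedding dimension at most $2$ there. It follows
that $e(Y)\ne6$. Since $\sum_YK\cdot Z_Y\le K\cdot Z=3$, at most one $Y$
has $e(Y)=5$. If there is none, then $c(X)=1$ by Theorem~\ref{general}.

\subsection{The infinitely near quadruple points}
Suppose now that $e(Y)=5$. The infinitely near points of embedding
dimension $5$ form a chain $Y=Y_1,\dots,Y_n$. By \eqref{codrec} and
Theorem~\ref{general}, $\dim M_Y=n$. Let $Z_\nu$ be the fundamental cycle
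of $Y_\nu$, and put $Z_0=Z$ and $S=Z_1+\dots+Z_n$. Let $x$ generate
$\m\cO$ at $Y$, and let $F_S\subset\bY$ be the subscheme defined by the
direct image of $\cO_{\wY}(-S)$.

\begin{lemma}\label{conics}
\begin{itemize}
\item[(i)] Every component of $E$ that meets the support $|Z_{\nu+1}|$
lies in $|Z_\nu|$.
\item[(ii)] $S\cdot E_i\le0$ for all curves $E_i$ over $Y$.
\item[(iii)] $H^0(\cO_{F_S})=\C[x]/(x^n)$, and $F_S$ is flat over the
spectrum $\Delta$ of this ring, with fibre $F_Y$.
\end{itemize}
\end{lemma}
\begin{proof}
We claim that the divisor of $x$ is $Z_\nu$ near $|Z_{\nu+1}|$ for
$0\le\nu<n$. This is clear for $\nu=0$. If it holds for $\nu-1$ and fails
for $\nu$, then $x$ does not generate $\m_{Y_\nu}\cO$ at $Y_{\nu+1}$, so
$Z_{\nu-1}\ge Z_\nu+Z_{\nu+1}$. Intersecting with $K$ gives $3\ge4$. This
proves the claim, and (i) follows because $x$ vanishes on all of $E$.

For (ii), let $\nu$ be maximal with $E_i\subset|Z_\nu|$, and put
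$Z_{n+1}=0$. By (i), $S\cdot E_i=(Z_\nu+Z_{\nu+1})\cdot E_i$. We have
$Z_{\nu+1}\cdot E_i\le1$ since $\chi(Z_{\nu+1}+E_i)\ge1$. If equality
holds, then $Z_\nu\cdot E_i<0$, as otherwise $E_i$ would lie over
$Y_{\nu+1}$.

For (iii), let $\cJ^{(k)}$ be the reflexive powers of the ideal $\cJ$ of
$F_Y$ in $\bY$. All $Z_\nu$ with $\nu\ge1$ have $K$-degree $2$, so they
agree on the components of $F_Y$. The ideal of $F_S$ therefore has finite
colength in $\cJ^{(n)}$. The $Z_\nu$ are mutually orthogonal, so (ii)
gives
\[
\chi(\cO/\cJ^{(n)})\le\chi(\cO_{F_S})=\chi(S)=n .
\]
If $n\ge2$, the claim shows that $x$ generates $\cJ$ at the generic points
of $F_Y$. So for $0\le k<n$ the map
$x^k:\cO_{F_Y}\to\cJ^{(k)}/\cJ^{(k+1)}$ is injective with cokernel of
finite length. Since $\chi(\cO_{F_Y})=1$, all these maps are isomorphisms
and $F_S$ is defined by $\cJ^{(n)}$. This proves (iii).
\end{proof}

\begin{lemma}\label{cartier}
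$\kappa(\phi)\ne0$ if and only if $F_S$ is a Cartier divisor on $\bY$ at
$p$.
\end{lemma}
\begin{proof}
By \eqref{phi}, $\kappa(\phi)$ is the class of $g\,dx$ in $M_Y$.

\emph{Step 1: a description of $M_Y$.} The bundle $\omega=\cO(1)$ embeds
$F_S$ as a conic in $\PP^2_\Delta$. So $\LL_{F_S/\Delta}(1)$ is the
complex $[\cO_{F_S}(-1)\to\Omega_{\PP^2}(1)|_{F_S}]$, whose second term
has no cohomology. The map $F_S\to Y$ factors through $\Delta$, so the
natural map $\Omega_{\bY}=\LL_{\bY}\to\LL_{F_S/\Delta}$ factors through
$\LL_{\bY/Y}$. It therefore induces an $\cO_Y$-linear map
\[
\rho:M_Y\to\HH^0(\LL_{F_S/\Delta}(1))=H^1(\cO_{F_S}(-1))
\simeq\C[x]/(x^n).
\]
Modulo $x$ it is given by the composition
\[
H^0(\bY,\Omega\otimes\omega)\to H^0(\Omega\otimes\omega|_{F_Y})
\to\HH^0(\LL_{F_Y}(1)).
\]
These two maps are onto, because $H^1(\cJ\Omega\otimes\omega)$ and
$H^1(\cJ/\cJ^2\otimes\omega)$ vanish by (R1) and Lemma~\ref{codlemma}. So
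$\rho$ is onto, and it is bijective since $\dim M_Y=n$.

\emph{Step 2: localization at $p$.} Regard $x$ as a map to $\mathbb A^1$.
The map $\LL_{\bY}\to\LL_{F_S/\Delta}$ also factors through
$\LL_{\bY/\mathbb A^1}=\Omega_{\bY}/\cO\,dx$. In this quotient $g\,dx$ is
annihilated by $\cI_L$. Hence $\rho(\kappa(\phi))$ is the image of a class
\[
\lambda\in\HH^0_p(\LL_{F_S/\Delta}(1))\subset H^1_p(\cO_{F_S}(-1))
\]
annihilated by $\cI_L$. Since $x\in\cI_L$, this ideal generates the
maximal ideal of $F_S$ at $p$, so $\lambda$ is in the socle. Now
$\cO_{F_S}(-1)$ is the dualizing sheaf of $F_S$. The map from the socle of
$H^1_p$ to $H^1$ is dual to the surjection
$H^0(\cO_{F_S})\to\cO/\m_p$, and so it is injective. Thus
$\kappa(\phi)\ne0$ if and only if $\lambda\ne0$.

\emph{Step 3: coordinates.} Write $\cO_{\bY,p}=P/(G)$ with $P$ a power
series ring in three variables. Let $I_L$, $I_Y$ and $I_S$ be the ideals
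of $L$, $F_Y$ and $F_S$ in $P$. Choose affine coordinates $u,v,z$ on
$\PP^3$, centred at $w$, such that $F_Y$ lies in the plane $z=0$. Some
quadratic form $q(u,v,z)$ vanishing on $F$ cuts out $F_Y$ in this plane.
Lift $u,v,z$ to elements of $I_L$; then also $z\in I_Y$. The elements
$u,v$ minimally generate the maximal ideal of $F_S$, so we can complete
them by some $t\in I_S$ to coordinates of $P$. Then
\[
I_L=(u,v),\quad I_Y=(t,q(u,v,0)),\quad I_S=(t,f),\quad
f=f(u,v)\in(u,v)^2 .
\]

As $\m\cO\subset\cI_L^2$, we may lift $x$ to $\tilde x\in I_L^2$. We claim
that $\tilde x$ is a minimal generator of $I_Y$. Indeed $q(u,v,z)$ is one,
and it can be written as $r\tilde x+r'G$. Here $r'G\in I_L^2$, while
$G\notin I_L^2$ since $\bY$ is normal. So $r'$ is not a unit, and the
claim follows.

\emph{Step 4: the class $\lambda$.} Trivialize $\omega$ near $p$, and let
$\tau$ be the coordinate of $\mathbb A^1$. The equations $G$ and
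$\tilde x-\tau$ present $\LL_{\bY/\mathbb A^1}$ as the complex
$(dG,d\tilde x):\cO^2\to\cO^3$. The element $g\,d\tilde x$ of $\cO^3$ is
regular, and it is the image of $(0,g)$. So $g\,dx$ corresponds to the
class of $(0,g)$ in $H^1_L(\cO^2)$. By the claim, $\tilde x-\tau$ is part
of a basis of the free conormal module of $F_S$ in $\Spec P\times\Delta$.
Computing $\LL_{F_S/\Delta}$ from this embedding, we see that
$\lambda\ne0$ if and only if $g|_{F_S}$ is not regular at $p$.

Write $f=uf_1+vf_2$. Since $G\in I_S\cap I_L$, we have
$G=af+t(uh_1+vh_2)$. After a linear change of $u$ and $v$, $u$ is not a
zero divisor on $F_S$. The module $\cI_L^{-1}/\cO$ is generated by
$(af_2+th_2)/u$, so we may take this for $g$. Its restriction to $F_S$ is
$af_2/u$, and $f_2/u$ generates $\m_p^{-1}/\cO_{F_S}\simeq\C$. Hence
$\lambda\ne0$ if and only if $a$ is a unit. This is exactly the condition
for $(t,f)/(G)$ to be principal.
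\end{proof}

\subsection{The formulas}
\begin{theorem}\label{six}
Let $X$ be a rational surface singularity with $4\le e\le6$. Then $c(X)=1$
if $e=6$ and there is a maximal connected configuration of $(-2)$-curves
whose fundamental cycle $R$ satisfies
\begin{itemize}
\item[(i)] $2R\le Z$;
\item[(ii)] $R\cdot Z_Y=0$ for every infinitely near point $Y$ of
embedding dimension $5$.
\end{itemize}
Otherwise $c(X)=0$. Moreover
\[
\dim T^1_X=h^1(\Theta_{\wX})+n_5+2n_6+c(X),\qquad
\dim T^2_X=3n_5+8n_6+c(X).
\]
\end{theorem}
\begin{proof}
For the value of $c(X)$, only the situation of Lemma~\ref{cartier}
remains. We must show that (ii) holds exactly when $F_S$ is not Cartier at
$p$.

Write $Z_\nu-R=D_+-D_-$ with $D_\pm\ge0$ having no common component. Both
are non-zero, since $K\cdot Z_\nu>0$ and $L\not\subset|Z_\nu|$. Also
$K\cdot D_-=0$. So
\[
2+R\cdot Z_\nu=\chi(Z_\nu-R)=\chi(D_+)+\chi(D_-)+D_+\cdot D_-\ge2 .
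\]
Thus all $R\cdot Z_\nu\ge0$, and (ii) is equivalent to $R\cdot S\le0$.

The curve $L$ has coefficient $1$ in $R$. We have $L\cdot Z_1=1$, and
$L\cdot Z_\nu=0$ for $\nu>1$ by Lemma~\ref{conics}(i). Let $R_p$ be the
part of $R$ over $p$. It contains all curves over $p$, and the components
of $R-L-R_p$ are disjoint from $|Z_1|$. Hence $R\cdot S=1+R_p\cdot S$. By
Lemma~\ref{conics}(ii) this is positive exactly when $S$ has degree zero
on all curves over $p$. By (R2) that is the condition for $F_S$ to be
Cartier at $p$.

If $\hX$ has a point $Y$ with $e(Y)=6$, then $F_Y\simeq F$, and we saw
that this curve has no point of embedding dimension $3$. So $c$ vanishes
at every infinitely near point other than $X$. The formulas now follow
from Theorem~\ref{CGthm} and \eqref{codrec}.
\end{proof}

\begin{remark}
Condition (ii) is needed. Take a $(-3)$-curve with four arms whose
self-intersections, read outwards, are $(-2)$, $(-2)$, $(-2,-2,-2)$ and
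$(-2,-2,-3)$. The sum $R$ of the two $(-2)$-curves of the last arm
satisfies (i). The central curve and its four neighbours form a quadruple
point $Y$ with $R\cdot Z_Y=1$. So $h^1(\cI^2(1))=1$ and $c(X)=0$.
\end{remark}

\section{About higher embedding dimension}

\subsection{The graphs}
For $s\ge2$ and $k\in\{2,3\}$ consider the following tree, in which $s$
arms are attached to $B$.
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccccl}
&&&&P_1\\
&&&&|\\
U_0&-&L_0&-&Q&-&B&-&G_i&-&H_i&-&L_i&-&U_i\qquad(i=1,\dots,s)\\
&&&&|\\
&&&&P_2
\end{array}
\]
All curves are rational. We take $Q^2=-3$, $B^2=-(s+1)$ and $U_0^2=-k$,
and the others are $(-2)$-curves.

Let $Z$ have coefficient $1$ on the ends and $2$ elsewhere. Then
$Z\cdot L_i=-1$ for $0\le i\le s$, $Z\cdot U_0=2-k$, and $Z$ is orthogonal
to the other curves. So the graph is negative definite. Starting from $E$
and adding $Q$, $L_0$, $B$ and then the $G_i$, $H_i$, $L_i$, we reach $Z$
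with intersection number $1$ at every step. By \cite{La} the graph is
rational with fundamental cycle $Z$. We get $e=2s+k+1$, which takes every
value $\ge7$.

Choose a coordinate on $Q$ with $Q\cap B=0$ and $Q\cap L_0=\infty$, and
let $p_j=Q\cap P_j$. Call $X$ \emph{harmonic} if $p_1+p_2=0$. By plumbing
and contracting, every position of the four points occurs.

\begin{theorem}\label{seven}
If $X$ has the graph above, then
\[
c(X)=\begin{cases}(k-2)+(s-1)&\text{if $X$ is harmonic,}\\
k-2&\text{otherwise.}\end{cases}
\]
Hence for every $e\ge7$ there are rational surface singularities of
embedding dimension $e$ with the same graph for which $c(X)$, $\dim T^2_X$
and $\dim T^1_X-h^1(\Theta_{\wX})$ each differ by $\lfloor(e-5)/2\rfloor$.
\end{theorem}

\subsection{Computation of $c(X)$}
The singular points of $\hX$ are the $A_1$ points given by the $U_i$ with
$U_i^2=-2$, and a point $Y$ with curves $P_1,P_2,Q,B,G_i,H_i$. The blow-up
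of $Y$ has one singular point $Y'$, with curves $Q,B,G_i$. The blow-up of
$Y'$ has one singular point $Y''$, with curve $B$. All three have reduced
fundamental cycle and embedding dimension at least $4$. By \cite{JS2},
$\dim T^2_Y$ and $\cod(Y)$ depend only on $s$, so the second assertion of
the theorem follows from the first. Put
\[
S=Z_Y+Z_{Y'}+B=P_1+P_2+2Q+3B+\sum(2G_i+H_i).
\]

\begin{lemma}\label{suff}
$H^0(\wY,\Omega(\log B)\otimes\omega(-S))\subset N_Y$.
\end{lemma}
\begin{proof}
A section of $\Omega(\log B)\otimes\omega(-B)$ near $B$ has a residue in
$H^0(\omega(-B)|_B)$. This is the class of some $\sum y_i\eta_i$ with
$y_i\in\m_{Y''}$ and $\eta_i\in\omega_{Y''}$. Subtracting
$\sum\eta_i\,dy_i$ and using Proposition~\ref{dual}(i), we see that the
section lies in $N_{Y''}$. Now apply Proposition~\ref{dual}(i) to $Y'$ and
then to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
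By \eqref{Vres}, $V(\wX)$ is the space of sections of a line bundle on the
reduced tree $Z-E$. Its degree is $s-1$ on $B$, $1$ on each $L_i$, and $0$
on the other components.

\emph{The ends.} Contract an end which is a $(-2)$-curve. We obtain the
point $\C^2/\pm1$, with coordinates $u,v$ and $x=u^2$. For
$\phi=x\psi\in V(\wX)$ we have $\psi=ug\,du\wedge dv$ with $g$ odd.
Condition \eqref{local} says that $g\,du$ lies in the module generated by
$d(u^2)$, $d(uv)$ and $d(v^2)$. This holds if and only if the coefficient
of $v$ in $g$ is zero, that is, if and only if the section $\phi$ vanishes
where the end meets $Z-E$.

Applying this to $P_1$ and the $U_i$ gives $V\subset W$, where $W$
consists of the sections that vanish on $Q$, and at $L_i\cap U_i$ whenever
$U_i^2=-2$. Restriction to $B$ maps $W$ onto a space of dimension $s-1$.
The kernel $W_0$ consists of sections supported on $L_0$ and has dimension
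$k-2$. By Proposition~\ref{dual}, an element $\phi=x\psi$ of $W$ lies in
$V$ if and only if $\psi\,d\log x\in N_Y$. We show that $V=W$ in the
harmonic case and $V=W_0$ otherwise.

\emph{A normal form on $\wY$.} Let $\Gamma_j$ be a disc transversal to
$P_j$ at a general point. The divisor $E-L_0+\Gamma_1+\Gamma_2$ on $\wY$
has degree zero on all compact curves, so it is the divisor of a function
$y$. The divisor of $h=x/y^2$ is $2L_0-P_1-P_2-2\Gamma_1-2\Gamma_2$. Up to
a constant, $h|_Q=1/((t-p_1)(t-p_2))$. So $X$ is harmonic exactly when
$d(h|_Q)$ vanishes at $Q\cap B$.

Let $\phi=x\psi\in W$. Then $\psi\in H^0(\wY,\omega(-E-Q))$, and we may
change $\psi$ by elements of $x\omega_Y$. The map
$\omega_Y\to\omega|_{\Gamma_1}\oplus\omega|_{\Gamma_2}$ is onto by
Nakayama's lemma, because $\m_Y$ generates the maximal ideal of each
$\Gamma_j$ and the $P_j$ map to distinct points of $F_Y$. So we may assume
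that $\psi$ vanishes on $\Gamma_1$ and $\Gamma_2$. Then $\psi=y\eta$ with
$\eta\in H^0(\omega(-Q-L_0))$. This bundle has degree $-1$ on $P_j$, so
$\eta$ vanishes on $P_j$ too. For $\gamma\in\C$ put
\[
\alpha_\gamma=y\eta\,(d\log h-\gamma\,dy)
=\psi\,d\log x-(2+\gamma y)\,\eta\,dy .
\]
Thus $\phi\in V$ if and only if $\alpha_\gamma\in N_Y$.

Near $B\cup\bigcup(G_i\cup H_i)$ the function $h$ is a unit. Scale $x$ so
that $h=1$ on this curve, and let $f=\log h$ vanish there. Near
$B\cup\bigcup G_i$ the function $f/y$ has at most a simple pole along $Q$
and no other poles. Its restriction to $B$ has a pole exactly when
$d(h|_Q)\ne0$ at $Q\cap B$. So $f/y$ restricts to a constant on
$B\cup\bigcup G_i$ if $X$ is harmonic, and is non-constant on $B$
otherwise.

\emph{Sections that lie in $V$.} We test whether $\alpha_\gamma$ is a
section of the bundle in Lemma~\ref{suff}. The factor $y\eta$ cancels the
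poles of $d\log h$ along $\Gamma_j$ and $L_0$. It has order at least $2$
on $P_j$ and $Q$, and at least $1$ on $H_i$, which is enough along these
curves. Along $B$ and the $G_i$ we have
$\alpha_\gamma=y\eta\,d(f-\gamma y)$, and it suffices that
\[
\ord\eta+\ord(f-\gamma y)\ge2
\]
on each of them. If $\phi\in W_0$, both orders are at least $1$, so
$W_0\subset V$. If $X$ is harmonic, take for $\gamma$ the constant value
of $f/y$. Then the second order is at least $2$, so $V=W$.

\emph{Sections that do not.} The function $y$ generates $\m_Y\cO$ at $Y'$,
$\m_{Y'}\cO$ at $Y''$, and $\m_{Y''}\cO$ at a general point of $B$. Near
such a point every element of $\m_Y$ therefore has the form
$a_1y+a_2y^2+y^3g$ with $a_i\in\C$ and $g$ regular. Consequently
$\beta\wedge dy$ has order at least $3$ along $B$ for every
$\beta\in N_Y$. If $X$ is not harmonic, then
\[
\alpha_0\wedge dy=y^2\eta\;d(f/y)\wedge dy
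\]
has order exactly $2+\ord_B\eta$. So $\phi\in V$ forces $\eta$ to vanish
on $B$, which means $\phi\in W_0$. Hence $V=W_0$.
\end{proof}

The smallest case is $s=k=2$, with $e=7$. There $\dim T^2_X=22$ if $X$ is
harmonic and $\dim T^2_X=21$ otherwise. Since $c(X)$ is $1$ and $0$
respectively, the graph does not even decide whether the correction term
vanishes.

\end{document}
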